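# A short proof of the log $C^\infty$ Poincaré lemma of Kato, Nakayama and Usui

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui proved a relative Poincaré lemma for log $C^\infty$ forms, for every log smooth saturated morphism of fs log analytic spaces. We prove it with the classical homotopy operators of calculus. In the coordinates $\log(-\log|q|)$, points of the space of ratios have convex neighbourhoods, and the relevant sheaves are described by a growth condition. One homotopy then handles both sheaves in the theorem, over an arbitrary base.

## 1. Introduction

For an fs log analytic space $X$, Kato, Nakayama and Usui [KNU] define sheaves $A^{\log}_{2*,X}\subset A^{\log}_{3,X}$ of log $C^\infty$ functions on a space $X^{\log}_{[:]}$ over $X$. The definitions are recalled in §2. Their integration along fibres and their log de Rham theorem rest on part (a) of the following theorem.

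**Theorem.** *Let $f:X\to Y$ be a log smooth morphism of fs log analytic spaces, and let $k\in\{2*,3\}$.*

*(a) If $f$ is saturated, then $A^{\log}_{k,Y}\to A^{\log,\bullet}_{k,X/Y}$ is a quasi-isomorphism on $X^{\log}_{[:]}$.*

*(b) If $f$ is only integral, $A^{\log,\bullet}_{k,X/Y}$ is still exact in positive degrees.*

The base $Y$ may be singular or non-reduced, and $f$ need not be proper or vertical.

**Previous work.** Part (a) is [KNU, Theorem 3.5.1], in the numbering of the arXiv version. The only proof I know is the original one. It has five stages:

1. a local isomorphism of ringed spaces between $X_{[:]}$ and $(Y\times\Delta^n)_{[:]}$, based on the structure theory in Part IV of that series (§2.2);
2. auxiliary ringed spaces attached to $Y\times[0,1)$, and their local topological triviality (§3.2);
3. radial path integrals, with a Cauchy criterion at boundary points (§3.3);
4. angular path integrals (§3.4);
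5. an induction through $2n$ intermediate spaces (§3.5).

Holomorphic log Poincaré lemmas are proved in [KN] and [IKN]. Smooth forms with logarithmic growth were studied in [HP], [KMN] and [BKK]. The last of these proves Poincaré lemmas for log and log-log growth along a normal crossing divisor. These works concern different sheaves.

**What is new.** The proof below needs no polydisc structure theorem, no auxiliary ringed spaces, and no analysis of limits of integrals at the boundary. It uses three observations.

- Both $A_{2*}$ and $A_3$ are described by bounds alone (Lemma 2).
- In suitable coordinates, neighbourhoods are convex and have affine sections over the base (Lemma 3). The straight-line homotopy therefore preserves these bounds.
- The resulting homotopy is linear over the base and is the same for both sheaves (Proposition 4). It therefore passes to any base $Y$.

Part (b), which is not stated in [KNU], needs no extra work.

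Several ideas come from [KNU]: the adapted monomials of §3, the case $k=3$ of Lemma 2 together with its proof (Proposition 1.7.12 there), and the use of linearity to reach a singular base. They are proved again here. From [KNU] we assume only the definitions, including their independence of choices, which the statement of the theorem presupposes. The other inputs are the classical homotopy formulas and the standard facts (F1)–(F3) below.

## 2. Definitions and standard facts

Let $Z$ be log smooth over $\mathbb C$, and let $U\subset Z$ be the open set where the log structure is trivial. The letters $g,g'$ denote local sections of $M_Z$ of absolute value less than $1$. Put
$$y_g=-\log|g|,\qquad x_g=\arg g .$$
The following definitions are from [KNU, §1].

**(D1)** The space of ratios $Z_{[:]}$ is locally the closure of $U$ in $Z\times\prod[0,\infty]$. The embedding is given by the ratios $y_g/y_{g'}$, where $g,g'$ run through finitely many generators of a chart. This space is locally compact, and every ratio $y_g/y_{g'}$ extends continuously to it. Put $Z^{\log}_{[:]}=Z_{[:]}\times_ZZ^{\log}$.

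**(D2)** Let $A_1^{\rm an}$ be the sheaf of real analytic functions of the finite-valued $(y_g/y_{g'})^{1/2}$. Let $A_2^{\rm an}$ be generated over it by the $y_g^\nu\operatorname{Re}g$ with $\nu\ge1$. The forms $dx_g/y_g$ and $dy_g/y_g$ span a locally free $A_2^{\rm an}$-module.

The sheaf $A_2$ consists of the smooth functions on $U$ whose iterated derivatives, with respect to a local basis of this module, all extend continuously to $Z_{[:]}$. Put
$$A_{2*}=A_2[\log y_g:\text{all }g],\qquad A_3=A_2[y_g:\text{all }g].$$

**(D3)** A general $X$ has locally a strict immersion into such a $Z$, with ideal $\mathcal I$. The spaces $X_{[:]}$ and $X^{\log}_{[:]}$ are obtained by restriction. The sheaves $A^{\rm an}_{1,X}$ and $A_{3,X}$ are the quotients of those of $Z$ by the ideal generated by $\operatorname{Re}\mathcal I$. The sheaf $A_{2*,X}$ is the *image* of $A_{2*,Z}$ in $A_{3,X}$.

**(D4)** Put $A_k^{\log}=A_k\otimes_{A_1^{\rm an}}A_1^{\rm an}[x_g/y_g:\text{all }g]$. The last ring is formed inside $\mathcal O^{\log}\otimes_{\mathcal O}A_1^{\rm an}[y_g:\text{all }g]_{\mathbb C}$.

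**(D5)** Let $\mathcal R=A_k^{\log}$. The module $\mathcal R^1_Z$ comes from the module in (D2) by extension of scalars. With $\mathcal K=\ker(\mathcal R_Z\to\mathcal R_X)$, put
$$\mathcal R_X^1=\mathcal R_Z^1/(\mathcal K\mathcal R_Z^1+\mathcal R_Z\,d\mathcal K).$$
The complex $\mathcal R^\bullet_{X/Y}$ is the exterior algebra of $\mathcal R^1_X/\mathcal R_X\mathcal R_Y^1$, with the induced differential.

Write $Z_P=(\operatorname{Spec}\mathbb C[P])^{\rm an}$ and $\overline M=M/\mathcal O^\times$.

**(F1)** A log smooth morphism has locally a chart by an injection $Q^+\to P^+$ of fs monoids for which $X\to Y\times_{Z_{Q^+}}Z_{P^+}$ is a strict open immersion ([IKN, Theorem 2.3], [KU, 2.1.11]).

**(F2)** A homomorphism $\theta:Q\to P$ of fs monoids is *integral* if, whenever $\theta(a_1)b_1=\theta(a_2)b_2$, there are $a_3,a_4\in Q$ and $b\in P$ with
$$b_1=\theta(a_3)b,\qquad b_2=\theta(a_4)b,\qquad a_1a_3=a_2a_4 .$$
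It is *saturated* if in addition its pushout along any homomorphism from $Q$ to a saturated monoid is a saturated monoid. A morphism is integral, or saturated, if its maps on the stalks of $\overline M$ are ([K, §4], [T]).

**(F3)** A stalk of $\mathcal O^{\log}$ is a polynomial ring over the stalk of $\mathcal O$. The variables are the logarithms of any sections giving a basis of the stalk of $\overline M^{\rm gp}$ [KN, Lemma 3.3]. By a linear change of variables, a rational basis works as well.

## 3. Coordinates

From now on $f$ is log smooth and integral. We prove the theorem on the stalk at a point $\tilde p\in X^{\log}_{[:]}$, with images $p\in X_{[:]}$ and $o\in X$. Put $P=\overline M_{X,o}$ and $Q=\overline M_{Y,f(o)}$, and let $\theta:Q\to P$ be the induced map. The next lemma is standard.

**Lemma 1.**

*(i) The map $\theta$ is injective, and $\Phi^{\rm gp}\cap Q^{\rm gp}=(\Phi\cap Q)^{\rm gp}$ for every face $\Phi$ of $P$.*

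*(ii) If $f$ is saturated, $P^{\rm gp}/Q^{\rm gp}$ is torsion-free.*

*(iii) Near $o$, the morphism $f$ is the base change of the natural projection*
$$Z=Z_P\times\mathbb C^{n}\longrightarrow Z'=Z_Q\times\mathbb C^{n'}$$
*along a strict immersion $Y\to Z'$. The point $o$ maps to the origin of $Z$.*

*Proof.* (i) Suppose $\theta(a_1/a_2)=b_2/b_1$ with $b_1,b_2\in\Phi$. In (F2), the elements $\theta(a_3),\theta(a_4)$ lie in the face $\Phi$, and $a_1/a_2=a_4/a_3$. So the inverse image of $\Phi^{\rm gp}$ is $\theta^{-1}(\Phi)^{\rm gp}$. Taking $\Phi=\{1\}$ gives injectivity, since $\theta^{-1}(1)=\{1\}$.

(ii) Let $b\in P^{\rm gp}$ and $b^\nu=a\in Q^{\rm gp}$. The pushout $S$ of $Q\to P$ and $Q\subset Q^{1/\nu}$ is saturated, so it contains the torsion element $ba^{-1/\nu}$ of $S^{\rm gp}$. Write this element as $b_1a_1^{1/\nu}$ with $b_1\in P$ and $a_1\in Q$. Then $b_1^\nu a_1=1$ in $P$, so $b_1=a_1=1$ because $P$ is sharp. Thus $b=a^{1/\nu}$ in the amalgamated sum $S^{\rm gp}$, which forces $b\in Q^{\rm gp}$.

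(iii) In (F1), invert the elements that are units at $o$ and $f(o)$. Then $P^+=P\times G$ and $Q^+=Q\times G'$ for finitely generated abelian groups $G'\subset G$. An element $q\in Q$ maps to $(q,\chi(q))$ for a homomorphism $\chi:Q\to G$.

The unit group of the local ring of $Z_G$ at the image of $o$ is divisible. So $\chi$ extends to a homomorphism from $P^{\rm gp}$ to that group. Rescale the monomials of $P$ by this extension. Then $Z_{P^+}\to Z_{Q^+}$ becomes, locally, the product of $Z_P\to Z_Q$ and the submersion $Z_G\to Z_{G'}$. Hence $X$ is locally the product of $Y\times_{Z_Q}Z_P$ and an affine space. Finally, embed $Y$ locally in some $\mathbb C^{n'}$. ∎

**Adapted monomials.** For $q,q'\in P\smallsetminus\{1\}$, write $q\preceq q'$ if $y_q/y_{q'}$ is finite at $p$. This is a total preorder. Since $y_{qq'}=y_q+y_{q'}$, its initial segments, with $1$ added, form a chain of faces
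$$\{1\}=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_m=P.$$
The *level* of $q$ is the least $l$ with $q\in P_l$.

By Lemma 1(i), each map
$$(P_l\cap Q)^{\rm gp}/(P_{l-1}\cap Q)^{\rm gp}\longrightarrow P_l^{\rm gp}/P_{l-1}^{\rm gp}$$
is injective. Choose elements of $P_l\cap Q$ giving a rational basis of the source. Complete them by elements of $P_l$ to a rational basis of the target. Doing this for all $l$ gives a rational basis $q_1,\dots,q_r$ of $P^{\rm gp}$, numbered so that $q_1,\dots,q_s$ is the chosen rational basis of $Q^{\rm gp}$.

Let $\ell(i)$ be the level of $q_i$, and put $x_i=x_{q_i}$ and $y_i=y_{q_i}$. Also put $y_0=1$ and $\ell(0)=0$. Choose constants $\kappa_i>0$, with $\kappa_0=1$, such that $y_i/y_j$ has the value $\kappa_i/\kappa_j$ at $p$ whenever $\ell(i)=\ell(j)$. Set
$$u_i=\log(y_i/\kappa_i),\qquad \xi_i=x_i/y_i,\qquad v=(u_1,\dots,u_r,t),$$
where $t=(t_1,\dots,t_{2n})$ are the real coordinates of $\mathbb C^n$. Note that $u_0=0$.

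The coordinates $(x,v)$ identify the part of $U$ where all $y_i>0$ with $(\mathbb R^r/\Gamma)\times\mathbb R^{r+2n}$. Here
$$\Gamma=\operatorname{Hom}(P^{\rm gp},2\pi\mathbb Z)$$
has finite index in $(2\pi\mathbb Z)^r$.

Call $x_i,u_i$ for $i\le s$ and $t_j$ for $j\le2n'$ the *base variables*. Call the others the *fibre variables*. The base variables are coordinates of the same kind on $Z'$ at the image $p'$ of $p$. A prime denotes the corresponding object for $Z'$.

**The definitions in these coordinates.** Every germ $g$ at $p$ is a unit times an element of $P$. Therefore
$$\log g=h+\sum_i c_i\log q_i, \tag{1}$$
where $h$ is holomorphic, $c_i\in\mathbb Q$, and $c_i\ne0$ only if $y_i/y_g$ is finite at $p$. For $g\in P$, the function $h$ is an imaginary constant.

Differentiate (1) and divide by $y_g$. The form $dh$ is an $\mathcal O$-linear combination of the $dt_j$ and of forms $dq=(qy_q)\,d\log q/y_q$ with $q\in P\smallsetminus\{1\}$. It follows that
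$$dx_i/y_i,\qquad du_i,\qquad dt_j \tag{2}$$
is a basis of the module in (D2). Here one uses that real parts of holomorphic functions lie in $A_1^{\rm an}$ and that the $dt_j$ lie in the module. Both facts follow by taking $g=e^{h-c}$ with $c$ a large constant.

Next, divide the imaginary part of (1) by $y_g$. With (F3), this shows that
$$A^{\log}_{k,\tilde p}=A_{k,p}[\xi_1,\dots,\xi_r] \tag{3}$$
is a polynomial ring, on $X$ as well as on $Z$. We fix branches of the $x_i$ at $\tilde p$.

## 4. Growth and convexity

The vector fields dual to (2) are $y_i\partial_{x_i}$, $\partial_{u_i}$ and $\partial_{t_j}$. Their only nonzero brackets are $[\partial_{u_i},y_i\partial_{x_i}]=y_i\partial_{x_i}$. So every iterated derivative is a constant linear combination of the operators
$$D=\partial_v^\beta\prod_i(y_i\partial_{x_i})^{\alpha_i}.$$
Put
$$\rho=3+y_1+\dots+y_r,\qquad w_3=\rho,\qquad w_{2*}=\log\rho .$$
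Call a smooth function $F$ *$k$-moderate* on a set if there is one exponent $N\ge0$ such that, on that set,
$$|DF|\le C_D\,w_k^N\quad\text{for every }D .$$
These functions form a ring stable under every $D$. A $2*$-moderate function is $3$-moderate.

**Lemma 2.** *The stalk $A_{k,Z,p}$ consists of the germs of functions that are $k$-moderate on $V\cap U$ for some neighbourhood $V$ of $p$.*

*Proof.* A section of $A_2$ is moderate with $N=0$ on a compact neighbourhood of $p$. We next treat the generators $y_g$ and $\log y_g$.

Let $q\in P\smallsetminus\{1\}$. By (1), $Dq$ is $q$ times a polynomial in those $y_i$ that are $O(y_q)$. It is bounded because $|q|=e^{-y_q}$. A holomorphic germ $h$ is a convergent power series in finitely many such $q$ and the coordinates of $\mathbb C^n$. So every $Dh$ is bounded, on a neighbourhood independent of $D$.

Near $p$, the function $y_g$ is bounded below by a positive constant. Hence (1) and the chain rule give
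$$y_g=O(\rho),\qquad Dy_g=O(y_g),\qquad D\log y_g=O(1)\ \text{ for }D\neq1 .$$
Thus $y_g$ is $3$-moderate and $\log y_g$ is $2*$-moderate. This proves one inclusion.

Conversely, let $F$ be $k$-moderate with exponent $N$, which we may take to be an integer. We have $\rho=y_g$ for $g=e^{-3}q_1\cdots q_r$. So $w_k\in A_k$ and $Dw_k=O(w_k)$. The Leibniz rule gives
$$D\bigl(F/w_k^{N+1}\bigr)=O(1/w_k)\quad\text{for every }D.$$
At each point outside $U$ some $q_i$ vanishes, because a proper face of $P$ cannot contain a rational basis. So $w_k\to\infty$ there, and all these derivatives extend continuously by zero. Hence $F\in w_k^{N+1}A_2\subset A_k$. ∎

For $R\ge1$, let $\Omega_R$ be the convex set of those $v$ with $|t|<1/R$ such that, for $0\le i,j\le r$,
$$|u_i-u_j|<1/R\ \text{ if }\ell(i)=\ell(j),\qquad u_i-u_j>R\ \text{ if }\ell(i)>\ell(j). \tag{4}$$
Define $\Omega'_R$ in the same way for the base part $v'$ of $v$. Put
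$$R'=(2m+1)R,\qquad W'=\Omega'_{R'},\qquad W=\{v\in\Omega_R: v'\in W'\}.$$
The sets $W$ and $W'$ are convex, and they shrink as $R$ grows.

**Lemma 3.**

*(i) As $R\to\infty$, the sets $(\mathbb R^r/\Gamma)\times W$ are cofinal with the intersections of $U$ with neighbourhoods of $p$. The same holds for $W'$ and $p'$.*

*(ii) The projection $W\to W'$ has an affine section $\sigma$ with $\rho\circ\sigma=O(\rho')$.*

*Proof.* (i) Since $\Omega_{R'}\subset W\subset\Omega_R$, it is enough to treat $\Omega_R$. Its defining inequalities hold near $p$, by continuity of the ratios.

Conversely, take a sequence of points with $v\in\Omega_R$ and $R\to\infty$. Then $t\to0$, and each $y_i/y_j$ tends to its value at $p$. Given $q\in P\smallsetminus\{1\}$, choose $q_j$ of the same level. By (1),
$$y_q/y_j=\sum_i c_i\,y_i/y_j$$
tends to its value at $p$, which is finite and positive. Hence $y_q\to\infty$, and every $y_q/y_{q'}$ tends to its value at $p$. By (D1) the sequence converges to $p$. The same argument applies to $W'$.

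(ii) For $i\le s$ put $i^*=i$. For $i>s$, choose $i^*\in\{0,\dots,s\}$ of the largest level not exceeding $\ell(i)$. Define $\sigma$ by setting the fibre variables $t_j$ equal to $0$ and
$$u_i=u_{i^*}+2R\bigl(\ell(i)-\ell(i^*)\bigr).$$
We check (4).

- If $\ell(i^*)=\ell(j^*)$, then $u_i-u_j$ differs from $2R(\ell(i)-\ell(j))$ by less than $1/R'$. This gives (4).
- If $\ell(i^*)>\ell(j^*)$, then $\ell(i)>\ell(j)$ and $u_i-u_j>R'-2mR=R$.

Finally, $y_i\circ\sigma$ is a constant multiple of $y_{i^*}$, so $\rho\circ\sigma=O(\rho')$. ∎

## 5. The homotopy

Fix $R$, and choose $T>0$ with $\Lambda=T\mathbb Z^r\subset\Gamma$. Let $B_k$ be the ring of $\Lambda$-periodic $k$-moderate functions on $\mathbb R^r\times W$. The functions $\xi_i$ are algebraically independent over $B_k$, since a polynomial vanishing on a translate of a lattice is zero.

Let $\mathcal B_k$ be the exterior algebra over $B_k[\xi]$ on the fibre members of (2). It is a complex under the exterior derivative $d$ in the fibre variables. Let $\mathcal C_k\subset\mathcal B_k$ be the subcomplex with coefficients in $B_k^\Gamma[\xi]$.

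Let $\mathcal C'_k$ be the ring of polynomials in $\xi_1,\dots,\xi_s$ whose coefficients are $\Gamma'$-periodic $k$-moderate functions on $\mathbb R^s\times W'$. Since $\rho'\le\rho$, we have $\mathcal C'_k\subset\mathcal C_k^0$.

By (3) and Lemmas 2 and 3(i),
$$\mathcal S_k=\varinjlim_R\mathcal C_k\qquad\text{and}\qquad \mathcal S'_k=\varinjlim_R\mathcal C'_k$$
are the stalks of $A^{\log,\bullet}_{k,Z/Z'}$ and $A^{\log}_{k,Z'}$.

**Proposition 4.** *There are $\mathcal C'_3$-linear operators $H$ and $\varepsilon$ on $\mathcal C_3$, of degrees $-1$ and $0$, which preserve $\mathcal C_{2*}$ and satisfy*
$$dH+Hd=1-\varepsilon .$$
*The operator $\varepsilon$ vanishes in positive degrees, and $\varepsilon(1)=1$. If $f$ is saturated, then $\varepsilon(\mathcal C_k^0)\subset\mathcal C'_k$ for both values of $k$.*

*Proof.* We first work on $\mathcal B_k$, with formulas that do not depend on $k$.

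**Step 1: the angular variables.** For $i>s$, put
$$I_iF=\frac1{y_i}\int_0^{x_i}F\,dx_i .$$
We claim that $I_i$ preserves $B_k[\xi]$.

For $b\in B_k$, let $\bar b\in B_k$ be its mean over $0\le x_i\le T$. Put $b_1=I_i(b-\bar b)$. This function is $\Lambda$-periodic, and we check that it is moderate. If $D$ contains $y_i\partial_{x_i}$, use $y_i\partial_{x_i}b_1=b-\bar b$. Otherwise, take $0\le x_i\le T$ and differentiate under the integral sign. The bound follows because all derivatives of $1/y_i$ are bounded on $W$ and $w_k$ does not depend on $x$. So $b_1\in B_k$.

Integration by parts gives
$$I_i(b\,\xi_i^\nu)=\frac{\bar b\,\xi_i^{\nu+1}}{\nu+1}+b_1\xi_i^\nu-\nu\,I_i(b_1\xi_i^{\nu-1}),$$
where the last term is absent for $\nu=0$. The other $\xi_j$ are constants for $I_i$. The claim follows by induction on $\nu$.

Write a form as $\omega=(dx_i/y_i)\wedge\omega_1+\omega_2$, where $\omega_1,\omega_2$ contain no $dx_i$. Put $K_i\omega=I_i\omega_1$, applied to each coefficient, and $E_i\omega=\omega_2|_{x_i=0}$. Both operators preserve $\mathcal B_k$, and $E_i$ commutes with $d$. The fundamental theorem of calculus gives the classical identity
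$$dK_i+K_id=1-E_i .$$
Let $E=E_r\cdots E_{s+1}$. Forms in its image involve neither $x_i$ nor $dx_i$ for any $i>s$.

**Step 2: all remaining variables.** Since $W$ is convex, the maps
$$\phi_\lambda(v)=(1-\lambda)\,\sigma(v')+\lambda v\qquad(0\le\lambda\le1)$$
send $W$ to itself. On the image of $E$, take the usual Poincaré operator
$$K(F\,dv_{j_1}\wedge\dots\wedge dv_{j_\nu})=\Bigl(\int_0^1\lambda^{\nu-1}F\circ\phi_\lambda\,d\lambda\Bigr)\,\iota_{v-\sigma(v')}(dv_{j_1}\wedge\dots\wedge dv_{j_\nu}).$$
Here $\iota$ denotes contraction, and $K=0$ on functions. The classical Poincaré lemma on each fibre gives $dK+Kd=1-\sigma^*$, where $\sigma^*$ vanishes in positive degrees.

We check that $K$ takes values in $\mathcal B_k$. The function $\rho$ is convex in $v$. So Lemma 3(ii) gives
$$\rho\circ\phi_\lambda\le\max(\rho,\rho\circ\sigma)=O(\rho),$$
and hence $w_k\circ\phi_\lambda=O(w_k)$, uniformly in $\lambda$.

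The map $\phi_\lambda$ is affine in $v$, with coefficients bounded in $\lambda$. For $i\le s$, composition with it fixes $\xi_i$ and commutes with $y_i\partial_{x_i}$. Let $b\in B_k$ be independent of $x_{s+1},\dots,x_r$. Then $D(b\circ\phi_\lambda)$ is a finite linear combination, with bounded coefficients, of functions $(D_1b)\circ\phi_\lambda$ for operators $D_1$ of the same type. So $b\circ\phi_\lambda$ is moderate with the same exponent as $b$, uniformly in $\lambda$.

The components of $v-\sigma(v')$ are affine functions of size $O(\log\rho)$, so they lie in $B_{2*}$. Thus $K$ takes values in $\mathcal B_k$. For $\lambda=0$, the bound $\rho\circ\sigma=O(\rho')$ shows moreover that $\sigma^*b$ is $k$-moderate *on the base*.

Put
$$H_0=\sum_{i=s+1}^rK_iE_{i-1}\cdots E_{s+1}+KE,\qquad \varepsilon_0=\sigma^*E .$$
The identities above telescope to $dH_0+H_0d=1-\varepsilon_0$. Both operators are $\mathcal C'_3$-linear, since the base variables are only parameters.

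**Step 3: a finite average.** Define $\Pi:\mathcal B_k\to\mathcal C_k$ by averaging the coefficients in $B_k$ over the finite group $\Gamma/\Lambda$. The $\xi_i$ and the forms (2) are left fixed.

This is a $\mathcal C_k^0$-linear projection. It commutes with $d$, because the vector fields dual to (2) commute with translations in $x$ and preserve $\mathbb R[\xi]$. So the restrictions of $H=\Pi H_0$ and $\varepsilon=\Pi\varepsilon_0$ to $\mathcal C_3$ have the first two asserted properties.

For $F\in\mathcal C_k^0$, the function $\varepsilon F$ is a polynomial in $\xi_1,\dots,\xi_s$. Its coefficients are $k$-moderate on the base and are invariant under the image of $\Gamma\to\Gamma'$. If $f$ is saturated, this map is onto by Lemma 1(ii). Hence $\varepsilon F\in\mathcal C'_k$. ∎

## 6. Proof of the theorem

Let $h_1,\dots,h_c$ be the real and imaginary parts of generators of the ideal of $Y$ in $Z'$. Let $J\subset\mathcal S'_3$ be the ideal they generate. The same holomorphic generators define $X$ in $Z$. We claim that the map on stalks in the theorem is
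$$\mathcal S'_k/(\mathcal S'_k\cap J)\longrightarrow \mathcal S_k/(\mathcal S_k\cap J\mathcal S_3). \tag{5}$$
In degree $0$ this is (D3) together with (3). The fibre derivatives kill the $h_a$ and preserve $\mathcal S_k^0$ and $\mathcal S_3^0$. They therefore preserve $\mathcal K=\mathcal S_k^0\cap J\mathcal S_3^0$. So the relations $d\mathcal K$ in (D5) add nothing for relative forms, and (5) holds in all degrees.

Let $\omega\in\mathcal S_k$ represent a cocycle of the right side of (5). Then
$$d\omega=\sum_a h_a\eta_a\qquad\text{with }\eta_a\in\mathcal S_3 .$$
Choose $R$ so large that $\omega\in\mathcal C_k$, $\eta_a\in\mathcal C_3$, $h_a\in\mathcal C'_3$, and this equation holds in $\mathcal C_3$. Proposition 4 gives
$$\omega-dH\omega-\varepsilon\omega=Hd\omega=\sum_a h_a\,H\eta_a\in J\mathcal S_3, \tag{6}$$
with $H\omega\in\mathcal S_k$.

If $\omega$ has positive degree, then $\varepsilon\omega=0$, and (6) shows that its class is exact. This proves (b).

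Now let $f$ be saturated. If $\omega$ has degree $0$, then $H\omega=0$, and (6) shows that its class comes from $\varepsilon\omega\in\mathcal S'_k$.

It remains to show that (5) is injective. Suppose $F\in\mathcal S'_k$ and $F=\sum_a h_aF_a$ with $F_a\in\mathcal S_3^0$. For large $R$ we get
$$F=\varepsilon F=\sum_a h_a\,\varepsilon F_a\in J .$$
This proves (a). ∎

**Remark.** The extra power of $w_k$ in the proof of Lemma 2 is what removes the need to study boundary limits, and it cannot be dropped. On $\Delta^2$, consider the point where $y_1$ and $y_2/y_1$ are infinite. The relative form $dy_2/y_2$ has the primitive $\log y_2-\log y_1$. The quotient
$$\frac{\log y_2-\log y_1}{\log y_2+\log y_1}$$
is bounded, but it has no limit at that point: it equals $1/3$ on $y_2=y_1^2$ and $1/2$ on $y_2=y_1^3$. The sharper intermediate assertion in 3.3.8 of the arXiv version of [KNU] therefore needs such an extra factor as well. The theorem is unaffected.
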